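\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Morita Equivalence without Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrett and Halvorson proved that Morita equivalence lies strictly between definitional equivalence and categorical equivalence. Their proof rests on a translation of terms and formulas from one signature into another. We give a short proof that needs no translation. The compactness theorem is the only substantial result that it assumes.
\end{abstract}

\section{Introduction}

There are two familiar ways to argue that a pair of theories are equivalent. One can show that each defines the vocabulary of the other, or one can show that their models are organized in the same way. The first leads to \textit{definitional equivalence} and the second to \textit{categorical equivalence}.\footnote{For the use of these criteria in philosophy of science, see \cite{glymour}, \cite{halvorson2012, halvorson2019}, and \cite{weatherall}.} \cite{bh} placed between them a third criterion, \textit{Morita equivalence}, under which sorts too may be defined. Their main theorem is that the following implications hold, and that neither can be reversed.
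\begin{center}
\fbox{\parbox{2.2cm}{\centering Definitional\\ equivalence}}
$\ \Longrightarrow\ $
\fbox{\parbox{2.2cm}{\centering Morita\\ equivalence}}
$\ \Longrightarrow\ $
\fbox{\parbox{2.2cm}{\centering Categorical\\ equivalence}}
\end{center}

The difficulty is in the second implication. One has to show that an elementary embedding $h$ is still elementary after it has been extended to newly defined sorts. Barrett and Halvorson tie new variables to old ones by means of ``codes,'' and then translate the new language into the old. This takes an induction on terms and an induction on formulas, each of which branches according to how the sorts were defined. The other treatments that we know also proceed by translation.\footnote{\cite{tsementzis} adapts codes to coherent logic. Morita equivalence is related to interpretability by \cite{mceldowney} and \cite{meadows}. For interpretations, the corresponding inductive translation is the reduction theorem of \citet[\S5.3]{hodges}; see \cite{zayton} for a recent many-sorted, piecewise treatment.}

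We will see that the translation can be dropped. It is easy to check that $h$ extends to exactly one \textit{homomorphism} $h^+$. In an induction showing that such homomorphisms preserve all formulas, only negation needs an argument. Compactness gives a second embedding $g$ such that $g\circ h$ is the restriction of an elementary embedding in the larger signature. By uniqueness that embedding is $g^+\circ h^+$, and this disposes of negation in a few lines.

The definitions, the map $h^+$, and the theories that refute the converse are taken from \cite{bh}. The use of $g$ is modeled on Robinson's test for model completeness, and $g$ comes from a classical amalgamation lemma, which we prove.\footnote{See \cite{robinsonbook, robinson} and \citet[\S\S6.6, 8.3]{hodges}. Similar amalgamations occur in model-theoretic proofs of Beth's theorem, such as that of \citet[Theorem A.1]{benyaacov}, where no sorts are added.} Our contribution is the observation that these ideas, together with the uniqueness of $h^+$, do all the work of the translation. We have not found this argument in the literature.

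\section{Many-sorted logic}

We work in the same framework as \cite{bh}. This section fixes notation and proves the one general lemma that we need.

\subsection{Syntax and semantics}

A \textbf{signature} $\Sigma$, which may have any cardinality, consists of one or more sort symbols together with sorted predicate, function, and constant symbols. Formulas are built from atoms, including equations, using $\lnot$, $\land$, and $\exists$; the other connectives and $\forall$ are abbreviations. A \textbf{$\Sigma$-structure} $A$ interprets the sorts $\sigma$ by disjoint nonempty sets $A_\sigma$, and the other symbols $s$ by relations, functions, and elements $s^A$. We write $A\vDash\phi[\bar a]$ when the tuple $\bar a$ satisfies $\phi$ in $A$. Tuples may be empty, and sorts are always assumed to match.

A \textbf{theory} is a set of sentences. Two $\Sigma$-theories are \textbf{logically equivalent} if their models coincide. We assume the \textbf{compactness theorem}: a theory has a model whenever each of its finite subsets does \citep[\S4.3]{enderton}.

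\subsection{Relationships between structures}

A \textbf{map} $h:A\to B$ of $\Sigma$-structures is a family of functions $A_\sigma\to B_\sigma$. It \textbf{preserves} a formula $\phi$ if $A\vDash\phi[\bar a]$ always implies $B\vDash\phi[h\bar a]$. It is a \textbf{homomorphism} if it preserves all atoms. As usual, this amounts to saying that it carries each $p^A$ into $p^B$ and commutes with the function and constant symbols. It is an \textbf{elementary embedding} if it preserves all formulas. Since negations are included, we then have $A\vDash\phi[\bar a]$ exactly when $B\vDash\phi[h\bar a]$.

When $\Sigma\subset\Sigma^+$, we write $M|_\Sigma$ for the \textbf{reduct} of a $\Sigma^+$-structure $M$, and we call $M$ an \textbf{expansion} of $M|_\Sigma$. Likewise $h|_\Sigma$ is the restriction of a map $h$ to the sorts of $\Sigma$.

\begin{lemma}\label{amalgam}
Suppose that $\Sigma\subset\Sigma^+$, that $M$ is a $\Sigma^+$-structure, and that $B$ is a $\Sigma$-structure. Let $X$ be a set of elements of $M|_\Sigma$, and let $h:X\to B$ be a sort-preserving function such that
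$$
M\vDash\psi[\bar a]\iff B\vDash\psi[h\bar a]
$$
for all $\Sigma$-formulas $\psi$ and tuples $\bar a$ from $X$. Then there are a $\Sigma^+$-structure $M'$ and elementary embeddings $e:M\to M'$ and $g:B\to M'|_\Sigma$ with $g(h(a))=e(a)$ for all $a\in X$.
\end{lemma}

\begin{proof}
Name the elements of $M$ and of $B$ by new constants. Give $h(a)$ the same name as $a$, which is possible because $h$ is injective, and keep the names distinct otherwise. Let $D_M$ be the set of sentences true in $M$ that use $\Sigma^+$ and the names for $M$. Let $D_B$ be the set of sentences true in $B$ that use $\Sigma$ and the names for $B$. Any model of $D_M\cup D_B$ provides $M'$, with $e$ and $g$ sending each element to the denotation of its name.

Since $D_B$ is closed under conjunction, by compactness it suffices to satisfy $D_M$ together with one sentence of $D_B$. That sentence records a fact $B\vDash\psi[h\bar a,\bar b]$, where $\bar a$ is from $X$ and $\bar b$ lists distinct elements outside $h(X)$. Thus $B\vDash(\exists\bar y\,\psi)[h\bar a]$, and so $M\vDash(\exists\bar y\,\psi)[\bar a]$. Interpreting the names of $\bar b$ by witnesses in $M$ gives the required model.
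\end{proof}

\section{Morita equivalence}

We now recall how a theory is extended by definitions, and then study the effect of such an extension on models and maps.

\subsection{Morita extensions}

Fix signatures $\Sigma\subset\Sigma^+$ and a $\Sigma$-theory $T$. We call the symbols of $\Sigma$ \textbf{old} and the remaining symbols of $\Sigma^+$ \textbf{new}. Throughout this subsection $\phi$ stands for a $\Sigma$-formula, and $\sigma_1,\sigma_2$ for old sorts.

A new predicate, function, or constant symbol that involves only old sorts is defined by the universal closure of
$$
p(\bar x)\leftrightarrow\phi(\bar x),\qquad f(\bar x)=y\leftrightarrow\phi(\bar x,y),\qquad\text{or}\qquad c=y\leftrightarrow\phi(y).
$$
In the last two cases $T$ must entail that there is always exactly one $y$ satisfying $\phi$. A new sort $\sigma$ is defined jointly with one or two new function symbols, by a sentence of one of four kinds.
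\begin{itemize}
\item A \textbf{product sort} comes with $\pi_k:\sigma\to\sigma_k$ for $k=1,2$. The definition says that $z\mapsto(\pi_1(z),\pi_2(z))$ is a bijection from $\sigma$ onto $\sigma_1\times\sigma_2$.
\item A \textbf{coproduct sort} comes with $\rho_k:\sigma_k\to\sigma$ for $k=1,2$. The definition says that $\rho_1$ and $\rho_2$ are injective and that their images partition $\sigma$.
\item A \textbf{subsort} comes with $i:\sigma\to\sigma_1$. The definition says that $i$ is injective and that its image is the set defined by $\phi(x)$. Here $T$ must entail $\exists x\,\phi(x)$.
\item A \textbf{quotient sort} comes with $\epsilon:\sigma_1\to\sigma$. The definition says that $\epsilon$ is surjective and that $\epsilon(x)=\epsilon(y)$ exactly when $\phi(x,y)$. Here $T$ must entail that $\phi$ is an equivalence relation.
\end{itemize}
The requirements on $T$ are known as \textbf{admissibility conditions}. A \textbf{Morita extension} $T^+$ of $T$ to $\Sigma^+$ results from adding to $T$ definitions of these kinds, with each new symbol introduced by exactly one of them. If there are no new sorts, $T^+$ is a \textbf{definitional extension}.

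\subsection{Three results}

Let $T^+$ be a Morita extension of $T$ to $\Sigma^+$. The first two results about $T^+$ can be read directly from the definitions.

\begin{theorem}\label{expand}
Every model $A$ of $T$ has an expansion that is a model of $T^+$.
\end{theorem}

\begin{proof}
Interpret each symbol that involves only old sorts by its defining formula. Interpret each new sort by a copy of the indicated product, disjoint union, subset, or quotient, with its canonical maps, choosing the copies so that all sorts are disjoint. The admissibility conditions ensure that the functions, constants, and quotients are well defined and that the sorts are nonempty. Each definition mentions only old symbols and the symbols it introduces, so all of the definitions hold.
\end{proof}

\begin{theorem}\label{lift}
If $M$ and $N$ are models of $T^+$, then each elementary embedding $h:M|_\Sigma\to N|_\Sigma$ extends to exactly one homomorphism $h^+:M\to N$.
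\end{theorem}

\begin{proof}
Let $\sigma$ be a new sort. For $h^+$ to commute with the function symbols that come with $\sigma$ is for it to satisfy the appropriate condition below. In each case exactly one function $M_\sigma\to N_\sigma$ does so.
\begin{itemize}
\item Product: $\pi_k^N(h^+z)=h(\pi_k^Mz)$ for $k=1,2$. Exactly one element of $N_\sigma$ has these two projections.
\item Coproduct: $h^+(\rho_k^Mx)=\rho_k^N(hx)$ for $k=1,2$. Each element of $M_\sigma$ is $\rho_k^Mx$ for exactly one pair $(k,x)$.
\item Subsort: $i^N(h^+z)=h(i^Mz)$. Since $h$ preserves $\phi$, the element $h(i^Mz)$ satisfies $\phi$, and so has exactly one preimage under $i^N$.
\item Quotient: $h^+(\epsilon^Mx)=\epsilon^N(hx)$. The function $\epsilon^M$ is surjective, and since $h$ preserves $\phi$, the equation $\epsilon^Mx=\epsilon^My$ implies $\epsilon^N(hx)=\epsilon^N(hy)$.
\end{itemize}
Every other predicate, function, or constant symbol involves only old sorts. Its extension or graph is defined in $M$ and $N$ by a single $\Sigma$-formula, which $h$ preserves. So $h^+$ is a homomorphism.
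\end{proof}

The third result is the one for which codes were used. Its proof makes no mention of how the new sorts are defined.

\begin{theorem}\label{elementary}
The homomorphism $h^+$ is always an elementary embedding.
\end{theorem}

\begin{proof}
We show by induction on the $\Sigma^+$-formula $\phi$ that $h^+$ preserves $\phi$, simultaneously for all $M$, $N$, and $h$ as in Theorem \ref{lift}. Homomorphisms preserve atoms. Any map that preserves $\phi$ and $\psi$ also preserves $\phi\land\psi$ and $\exists x\,\phi$. It remains to pass from $\phi$ to $\lnot\phi$.

Apply Lemma \ref{amalgam} to $h$, with $B=N|_\Sigma$ and with $X$ the whole of $M|_\Sigma$. We obtain elementary embeddings $e:M\to M'$ and $g:N|_\Sigma\to M'|_\Sigma$ with $g\circ h=e|_\Sigma$. Since $e$ is elementary, $M'$ is a model of $T^+$, and so $g^+$ is defined. Both $e$ and the composite
$$
M\xrightarrow{\ h^+\ }N\xrightarrow{\ g^+\ }M'
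$$
are homomorphisms extending $g\circ h$. By the uniqueness in Theorem \ref{lift} they are equal. The inductive hypothesis, applied to $g$, now gives
$$
N\vDash\phi[h^+\bar a]\ \Longrightarrow\ M'\vDash\phi[g^+h^+\bar a]\ \Longrightarrow\ M'\vDash\phi[e\bar a]\ \Longrightarrow\ M\vDash\phi[\bar a].
$$
By contraposition, $h^+$ preserves $\lnot\phi$.
\end{proof}

We can now state the first two criteria of the hierarchy.

\begin{definition}
A $\Sigma_1$-theory $T_1$ and a $\Sigma_2$-theory $T_2$ are \textbf{Morita equivalent} if finite chains of Morita extensions, one starting from each, end in logically equivalent theories in a common signature. They are \textbf{definitionally equivalent} if they have logically equivalent definitional extensions to $\Sigma_1\cup\Sigma_2$.
\end{definition}

Definitional equivalence implies Morita equivalence, because definitional extensions are Morita extensions. The converse fails.

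\begin{example}
Let $T_1$ be the empty theory in a signature with one sort, and let $T_2$ be its Morita extension by a product sort. These theories are Morita equivalent. But no definitional extension of $T_1$ has a second sort, so they are not definitionally equivalent.
\end{example}

\section{Categorical equivalence}

The models of a theory $T$ and the elementary embeddings between them form a category $\Mod(T)$. Recall that a functor is an \textbf{equivalence} if it is full, faithful, and essentially surjective. Equivalences compose, and each has an inverse up to natural isomorphism \citep[\S IV.4]{maclane}.

\begin{definition}
We call $T_1$ and $T_2$ \textbf{categorically equivalent} when there is an equivalence between $\Mod(T_1)$ and $\Mod(T_2)$.
\end{definition}

\begin{prop}\label{reduct}
For any Morita extension $T^+$ of a $\Sigma$-theory $T$, the functor $\Pi:\Mod(T^+)\to\Mod(T)$ given by $M\mapsto M|_\Sigma$ and $h\mapsto h|_\Sigma$ is an equivalence that is surjective on objects.
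\end{prop}

\begin{proof}
It is surjective on objects by Theorem \ref{expand}. It is faithful by Theorem \ref{lift}, since elementary embeddings are homomorphisms. It is full by Theorem \ref{elementary}, since $\Pi(h^+)=h$.
\end{proof}

The second implication of the hierarchy follows at once.

\begin{theorem}\label{main}
Any two Morita equivalent theories are categorically equivalent.
\end{theorem}

\begin{proof}
Let $T$ be the last theory in one of the two chains that start from $T_1$ and $T_2$. The last theory in the other chain has the same category of models. Composing the functors of Proposition \ref{reduct} along each chain, we see that the reduct functors
$$
\Mod(T_1)\xleftarrow{\ \Pi_1\ }\Mod(T)\xrightarrow{\ \Pi_2\ }\Mod(T_2)
$$
are equivalences, and are surjective on objects.
\end{proof}

To show that this implication cannot be reversed, we use the same theories as \cite{bh}.\footnote{They go back to \cite{halvorson2012}. Examples in finite signatures have since been found by \cite{amns}.} Compactness again takes the place of translation.

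\begin{theorem}\label{converse}
There are categorically equivalent theories, in countable signatures, that are not Morita equivalent.
\end{theorem}

\begin{proof}
Let $\Sigma_1$ have one sort and unary predicates $p_0,p_1,\ldots$, and let $\Sigma_2$ have another sort and unary predicates $q_0,q_1,\ldots$. The $\Sigma_1$-theory $T_1$ says that there is exactly one element. The $\Sigma_2$-theory $T_2$ says that there is exactly one element, and has in addition the axioms $\forall y\,(q_0(y)\to q_n(y))$ for all $n$.

Associate with a model of either theory the set of indices of the predicates that hold of its element. Between two models of the same theory there is exactly one arrow if their sets agree, and there is none otherwise. For $T_1$ all subsets of $\mathbb N$ occur. For $T_2$ the sets that occur are $\mathbb N$ and the sets that omit $0$. So each category of models is equivalent to the category with $2^{\aleph_0}$ objects and only identity arrows.

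Suppose that $T_1$ and $T_2$ were Morita equivalent, and take $T$, $\Pi_1$, and $\Pi_2$ as in the preceding proof. Because $\Pi_1$ and $\Pi_2$ are full and faithful, a model of $T$ is determined up to isomorphism by either of its two reducts. Up to isomorphism, $T_2$ has exactly one model of the sentence $\theta=\exists y\,q_0(y)$. So $T$ also has exactly one model $M$ of $\theta$, up to isomorphism.

Let $\Delta$ consist of those sentences $\exists x\,p_n(x)$ and $\lnot\exists x\,p_n(x)$ that are true in $M$. They determine $M|_{\Sigma_1}$ up to isomorphism, and hence $T\cup\Delta\vDash\theta$. By compactness, $T\cup\Delta_0\vDash\theta$ for some finite $\Delta_0\subset\Delta$. Choose $p_n$ not occurring in $\Delta_0$, reverse its truth value in $M|_{\Sigma_1}$, and expand the resulting model of $T_1$ to a model $N$ of $T$. Then $N$ satisfies $\Delta_0$, and therefore $\theta$. So $N\cong M$, although the two models disagree about $p_n$. This is a contradiction.
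\end{proof}

\section{Conclusion}

We have established the whole hierarchy, with no restriction on signatures or theories. Theorems \ref{main} and \ref{converse} are Theorems 5.1 and 5.2 of \cite{bh}.\footnote{We follow the numbering of the arXiv version.}

The proof also shows how little depends on the particular ways of defining sorts. Theorem \ref{elementary} holds for any $\Sigma^+$-theory that satisfies the conclusion of Theorem \ref{lift}. If one wishes to admit some further kind of definition, it is therefore enough to check that expansions exist and that elementary embeddings extend uniquely to homomorphisms. No translation has to be devised. A translation still exists, as the appendix shows, although our method does not give the explicit recipe for it that codes provide.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

Here we recover the translation theorem of \citet[Theorem 4.3]{bh} from Theorem \ref{elementary} by a standard compactness argument. Nothing above depends on this appendix.

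A \textbf{code} for variables $\bar x$ of new sorts is a conjunction $\xi(\bar x,\bar y)$ with one conjunct for each $x$ in $\bar x$. According to the sort of $x$, the conjunct has the form
$$
\pi_1(x)=y_1\land\pi_2(x)=y_2,\qquad \rho_k(y)=x,\qquad i(x)=y,\qquad\text{or}\qquad\epsilon(y)=x,
$$
where the variables other than $x$ have old sorts. The empty code is a tautology. All we use about codes is that, in a model of $T^+$, each $\bar y$ satisfies $\xi$ with at most one $\bar x$.

\begin{theorem}
Let $T^+$ be a Morita extension of a $\Sigma$-theory to $\Sigma^+$. Given a $\Sigma^+$-formula $\phi(\bar x,\bar u)$, with $\bar x$ of new sorts and $\bar u$ of old sorts, and a code $\xi(\bar x,\bar y)$, there is a $\Sigma$-formula $\phi^*(\bar u,\bar y)$ such that
$$
T^+\vDash\forall\bar x\,\forall\bar u\,\forall\bar y\,\big(\xi\to(\phi\leftrightarrow\phi^*)\big).
$$
\end{theorem}

\begin{proof}
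Put $\bar v=(\bar u,\bar y)$, and let $\theta(\bar v)$ be $\exists\bar x\,(\xi\land\phi)$. Since $\xi$ determines $\bar x$, the formulas $\phi$ and $\theta$ agree wherever $\xi$ holds. It is enough to find a $\Sigma$-formula equivalent to $\theta$ in all models of $T^+$.

Suppose that tuples $\bar a$ and $\bar b$ of old sorts, in models $M$ and $N$ of $T^+$, satisfy the same $\Sigma$-formulas. Lemma \ref{amalgam}, applied to $\bar a\mapsto\bar b$, gives elementary embeddings $e:M\to M'$ and $g:N|_\Sigma\to M'|_\Sigma$ with $e\bar a=g\bar b$. By Theorem \ref{elementary}, $g^+:N\to M'$ is elementary. Hence $M\vDash\theta[\bar a]$ if and only if $N\vDash\theta[\bar b]$.

Now regard $\bar v$ as constants, and let $\Psi$ be the set of $\Sigma$-formulas $\psi(\bar v)$ with $T^+\vDash\psi\to\theta$. If $\bar a$ satisfies $\theta$ in a model of $T^+$, then by the previous paragraph $T^+$ and the $\Sigma$-formulas true of $\bar a$ together entail $\theta$. By compactness, $\bar a$ satisfies a member of $\Psi$. Thus $T^+\cup\{\theta\}\cup\{\lnot\psi:\psi\in\Psi\}$ has no model. By compactness again, $T^+$ entails that $\theta$ implies some finite disjunction of members of $\Psi$. That disjunction also implies $\theta$, and we take it as $\phi^*$.
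\end{proof}

\end{document}
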